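\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\heis}{\mathbb{H}}
\newcommand{\lc}{\mathcal{X}}
\newcommand{\sg}{D^{\mathrm{III}}_n}
\newcommand{\pp}{\mathbf{p}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[CR maps into the boundary of the Siegel upper half-space]{On CR maps from the sphere into the boundary of the Siegel upper half-space}
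\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the smooth CR maps from the sphere in $\CC^n$ into the boundary of the Siegel upper half-space of genus $n$ that are tangent to Mok's isometric embedding along a chain. They are rational, and they correspond to finite orthogonal systems of isoparametric quartics placed at points of a circle. With one exception, every isoparametric family with four principal curvatures in a sphere gives a proper holomorphic map from a ball into a Siegel space, and the map determines the family. The classification problem for these proper maps therefore contains Cartan's problem for four principal curvatures, apart from that exception. We also show that the finiteness proved by Reiter and Son in genus two fails in every higher genus.
\end{abstract}
\maketitle

\section{Introduction}
Proper holomorphic maps between balls are scarce when the target is small and the maps are smooth up to the boundary. Webster \cite{W} proved that such a map from $\BB^n$ to $\BB^{n+1}$, $n\geqslant3$, is linear up to automorphisms, and Faran \cite{F} found exactly four maps for $n=2$.

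A similar picture has emerged for targets of higher rank. For each irreducible bounded symmetric domain of rank at least two, Mok \cite{M} determined the largest ball that embeds in it isometrically and constructed such an embedding. These isometries are essentially unique, except that a Lie ball $D^{\mathrm{IV}}_{n+1}$ admits two \cite{UWZ,XY1,DY}. Xiao and Yuan \cite{XY1} showed that for $n\geqslant4$ there are no other proper maps $\BB^n\to D^{\mathrm{IV}}_{n+1}$ that are smooth up to a boundary point. Reiter and Son settled the remaining dimensions: there are four maps for $n=2$ \cite{RS1} and three for $n=3$ \cite{RS2}. All these lists are finite.

The domain $D^{\mathrm{IV}}_3$ is also the genus two member of the series of Siegel discs
\[
\sg=\{Z\in\CC^{n\times n}\colon Z=Z^T,\ \|Z\|<1\},
\]
and Mok's ball for $\sg$ is $\BB^n$. This gives a second way to raise the dimension in \cite{RS1}, in which the rank grows. Xiao and Yuan \cite{XY2} constructed proper maps from balls into $\sg$, but their construction gives an isometry when the ball is $\BB^n$.

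In this paper, we show that the proper maps $\BB^n\to\sg$ are tied to the isoparametric hypersurfaces of spheres. We put $m=n-1$, write $(z,w)\in\CC^m\times\CC$, and use the models
\[
\UU=\{\Im w>|z|^2\},\qquad
\Omega=\{(z,\zeta,w)\colon \|\zeta\|<1,\ \Im w>\sigma(z,\zeta)\}
\]
for $\BB^n$ and $\sg$. Here $\zeta$ is a symmetric $m\times m$ matrix, $\|\zeta\|$ is its operator norm, and
\[
\sigma(z,\zeta)=\Re\bigl(\bar z^T(I-\zeta\bar\zeta)^{-1}(z+\zeta\bar z)\bigr).
\]
Let $\heis=\partial\UU$ be the Heisenberg hypersurface and $\Gamma=\heis\cap\{z=0\}$ its standard chain. Let
\[
\lc=\{\|\zeta\|<1,\ \Im w=\sigma(z,\zeta)\}.
\]
For $m=1$, this is the rational model of the tube over the future light cone \cite{FK,RS1}. Mok's embedding is $\ell(z,w)=(z,0,w)$. Two proper maps are \emph{equivalent} if they differ by automorphisms of the source and the target.

We write $\langle\cdot,\cdot\rangle$ and $\nabla$ for the Euclidean product and gradient on $\CC^m=\RR^{2m}$. By a \emph{quartic} we mean a real homogeneous polynomial $p$ of degree four with $p(e^{i\theta}z)=p(z)$. Its matrix
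\[
p^\sharp(z)=\tfrac12\bigl(\partial^2p/\partial\bar z_\alpha\partial\bar z_\beta\bigr)_{\alpha,\beta}
\]
is symmetric, and is holomorphic and quadratic in $z$. For instance, $(|z|^4)^\sharp=zz^T$.

\begin{defn}
A \emph{decomposition} $\pp=\{(p_j,\mu_j)\}$ consists of finitely many nonzero quartics $p_j$, its \emph{parts}, and distinct points $\mu_j\in\RR\cup\{\infty\}$, such that
\[
\sum_jp_j=|z|^4,\qquad \langle\nabla p_j,\nabla p_l\rangle=0\quad(j\ne l).
\]
With the convention $1/(\infty-w)=0$, we put
\[
P_\pp(w,z)=\sum_j\frac{p_j(z)}{\mu_j-w},\qquad H_\pp(z,w)=\bigl(z,\ iP_\pp^\sharp(w,z),\ w\bigr).
\]
\end{defn}

\begin{thm}\label{main}
Let $n\geqslant2$.
\begin{enumerate}[(a)]
\item For every decomposition $\pp$, the map $H_\pp\colon\UU\to\Omega$ is proper and sends a dense open subset of $\heis$ into $\lc$.
\item Let $H\colon(\heis,0)\to\lc$ be a germ of a smooth CR map which is tangent to $\ell$ along $\Gamma$, that is, $H-\ell=O(|z|^2)$. Then $H=H_\pp$ for a unique decomposition $\pp$.
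\item Two maps $H_\pp$ and $H_{\pp'}$ are equivalent if and only if
\[
\pp'=\{(p_j\circ U^{-1},\gamma(\mu_j))\}\quad\text{for some } U\in\mathrm U(m),\ \gamma\in\mathrm{SL}_2(\RR).
\]
\end{enumerate}
\end{thm}

In the bounded models the formula is symmetric in the points. Put $u_j=(1+i\mu_j)/(1-i\mu_j)$, so that the $u_j$ are distinct points of the unit circle, and let
\begin{equation}\label{Fp}
F_\pp(z,w)=\begin{pmatrix}w&z^T/\sqrt2\\[3pt] z/\sqrt2&\displaystyle\frac12\sum_j\frac{p_j^\sharp(z)}{w-u_j}\end{pmatrix}.
\end{equation}
The decompositions with one part give Mok's embedding.

\begin{cor}\label{ball}
The maps $F_\pp\colon\BB^n\to\sg$ are proper. They are exactly the proper holomorphic maps that agree with Mok's embedding to first order along the disc $\{z=0\}$ and extend smoothly near some boundary point of this disc. The map $F_\pp$ fails to extend continuously precisely at the points $(0,u_j)$.
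\end{cor}

An \emph{isoparametric family} in a sphere is a family of parallel hypersurfaces with constant principal curvatures. The classification of these families was begun by \'E.~Cartan. The case of four distinct principal curvatures was the last to be settled \cite{CCJ,I,C}. We call a family in $\mathbb S^{2m-1}$ \emph{circle invariant} if its members are invariant under $z\mapsto e^{i\theta}z$.

\begin{cor}\label{iso}
For $n\geqslant3$, the equivalence classes of maps $F_\pp$ with two singular points correspond bijectively to the unitary congruence classes of circle invariant isoparametric families in $\mathbb S^{2n-3}$ with two or four principal curvatures.

Every isoparametric family with four principal curvatures, except the one with multiplicities $(2,2)$ in $\mathbb S^9$, occurs in this way for a suitable $n$ and a suitable complex structure.
\end{cor}

Outside a few dimensions, this leads to an explicit description of all decompositions. A \emph{Clifford system} on $\RR^{2m}$ is a family of symmetric matrices $E_a$ with $E_aE_b+E_bE_a=2\delta_{ab}I$. We write $e_a(z)=\langle E_az,z\rangle$.

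\begin{cor}\label{explicit}
Suppose that $n\notin\{2,3,5,9,11,17\}$.
\begin{enumerate}[(a)]
\item For every decomposition there are a Clifford system, possibly empty, and a partition $A_1,\dots,A_k$ of its index set such that the parts are
\[
p_j=\sum_{a\in A_j}e_a^2\quad(1\leqslant j\leqslant k),\qquad p_0=|z|^4-p_1-\dots-p_k.
\]
Conversely, these formulas give a decomposition whenever the $p_j$ are circle invariant and nonzero.
\item If $n$ is even, the maps $F_\pp$ form exactly $n/2+1$ equivalence classes.
\end{enumerate}
\end{cor}

For odd $n\geqslant5$, the maps $F_\pp$ have continuous moduli, and the number of moduli is unbounded in $n$ (Example~\ref{moduli}). A second construction works in all dimensions $n\geqslant3$.

\begin{thm}\label{continuum}
For every $n\geqslant3$, there is a one-parameter family of pairwise inequivalent rational proper maps $\BB^n\to\sg$. Thus, for $n\geqslant2$, the proper maps $\BB^n\to\sg$ that extend smoothly to some boundary point form finitely many classes if and only if $n=2$.
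\end{thm}

\begin{rem}
We do not classify all proper maps $\BB^n\to\sg$. The tangency hypothesis is a real restriction: the proper map $x\mapsto xx^T$, $x\in\BB^n$, has no singular point, so it is not equivalent to any $F_\pp$. By Corollary~\ref{iso}, any complete list must contain the isoparametric families. These cannot be seen in genus two, where $|z|^4$ has no nontrivial decomposition.
\end{rem}

\begin{rem}
An irreducible bounded symmetric domain of rank at least two can be realized as a Siegel domain of the third kind over a maximal boundary component \cite[\S10]{L}. It then becomes a slice $\Omega\cap\{\zeta\in S\}$, where $S$ is a linear space of symmetric matrices and $n$ is the dimension of Mok's ball. For the Lie ball, $S=\CC I$. Parts (a) and (b) of Theorem~\ref{main} therefore apply to every such domain: one keeps the decompositions with $p_j^\sharp(z)\in S$ whenever $\mu_j\ne\infty$.
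\end{rem}

Let us describe the proof. As in \cite{RS1}, we start by differentiating the mapping equation, but we do so along a chain. The terms of low order leave one unknown, a curve $P(t,\cdot)$ of quartics. The terms of bidegree $(3,3)$ give the Hamilton--Jacobi equation
\begin{equation}\label{HJ}
\langle\nabla P,\nabla P\rangle=16|z|^2P_t.
\end{equation}
The main difficulties are to solve \eqref{HJ} and to verify the infinitely many remaining terms of the mapping equation. For the first, a maximum principle in complex time shows that $P$ is a Pick function of $t$, whose poles can be removed one at a time. For the second, we continue the characteristics of \eqref{HJ} to an imaginary value of their parameter. The proof of Theorem~\ref{main} does not use the classification of isoparametric hypersurfaces.

Section~\ref{prelim} contains the models, their automorphisms, and facts about isoparametric quartics. We derive and solve \eqref{HJ} in Section~\ref{chain}, and prove Theorem~\ref{main} and its corollaries in Section~\ref{proofs}. Examples and the proof of Theorem~\ref{continuum} are in Section~\ref{examples}.

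\section{Preliminaries}\label{prelim}
\subsection{Models for the Siegel upper half-space}
If $I-\zeta\bar\zeta$ is invertible, the equation
\begin{equation}\label{xi}
\xi=z+\zeta\bar\xi
\end{equation}
has the unique solution $\xi=(I-\zeta\bar\zeta)^{-1}(z+\zeta\bar z)$, and $\sigma=\Re(\bar z^T\xi)$. This $\xi$ is the critical point, and $\sigma$ the critical value, of
\begin{equation}\label{max}
\xi\longmapsto2\Re(\bar\xi^Tz)-|\xi|^2+\Re(\bar\xi^T\zeta\bar\xi).
\end{equation}
For $\|\zeta\|<1$, the critical value is the maximum. In particular $\sigma\geqslant0$ in that case.

We also need the complex Hessian of $\sigma$. Since $\xi$ is critical, $\bar\partial\sigma=\xi^Td\bar z+\frac12\xi^Td\bar\zeta\,\xi$. Equation \eqref{xi} gives $\partial\xi=(I-\zeta\bar\zeta)^{-1}(dz+d\zeta\,\bar\xi)$. So the complex Hessian of $\sigma$ is the Hermitian form
\begin{equation}\label{levi}
\bar Y^T(I-\zeta\bar\zeta)^{-1}Y,\qquad Y=dz+d\zeta\,\bar\xi.
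\end{equation}

Let $\mathcal T_n$ be the half-space of symmetric $n\times n$ matrices with positive definite real part. With $A=(I+\zeta)^{-1}$, put
\[
\Phi(z,\zeta,w)=\begin{pmatrix}-iw+z^TAz&\sqrt2\,z^TA\\ \sqrt2\,Az&2A-I\end{pmatrix}.
\]
The block $2A-I$ has positive definite real part exactly when $\|\zeta\|<1$. In that case, the real part of the quadratic form of $\Phi$ at $(1,y)\in\RR\times\RR^m$ is
\[
\Im w+\Re\bigl((z+\sqrt2y)^TA(z+\sqrt2y)\bigr)-|y|^2.
\]
By \eqref{xi}, it is minimal at $y=-\sqrt2\Re\xi$, where it equals $\Im w-\sigma$. Hence $\Phi$ maps $\Omega$ biholomorphically onto $\mathcal T_n$. The Cayley transform then gives the biholomorphism
\[
\Theta=(I-\Phi)(I+\Phi)^{-1}=\frac1{1-iw}\begin{pmatrix}1+iw&-\sqrt2\,z^T\\-\sqrt2\,z&(1-iw)\zeta+zz^T\end{pmatrix}
\]
from $\Omega$ onto $\sg$. In the source we use $\mathcal C(z,w)=(-2z,1+iw)/(1-iw)$, which maps $\UU$ onto $\BB^n$.

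For $w'=(1+iw)/(1-iw)$ we have
\[
(1-iw)^2\Bigl(\frac i{\mu_j-w}+\frac1{1-iw}\Bigr)=\frac2{w'-u_j}.
\]
Since $zz^T=\sum_jp_j^\sharp(z)$, it follows that
\begin{equation}\label{cayley}
\Theta\circ H_\pp=F_\pp\circ\mathcal C.
\end{equation}

\subsection{Automorphisms}
A matrix $U\in\mathrm U(m)$ acts on $\UU$ by $(Uz,w)$ and on $\Omega$ by $(Uz,U\zeta U^T,w)$. For $\gamma(w)=(aw+b)/(cw+d)$ in $\mathrm{SL}_2(\RR)$ and $\delta=cw+d$, put
\[
\psi_\gamma(z,w)=\Bigl(\frac z\delta,\gamma(w)\Bigr),\qquad
\Psi_\gamma(z,\zeta,w)=\Bigl(\frac z\delta,\ \zeta+\frac{ic}\delta zz^T,\ \gamma(w)\Bigr).
\]
The maps $\psi_\gamma$ and the unitary maps generate the stabilizer of $\{z=0\}$ in the automorphism group of $\UU$. In terms of $Z=i\Phi$ and $\Delta=cZ_{11}+d$, the formula for the inverse of a rank one perturbation shows that $\Psi_\gamma$ acts by
\[
(Z_{11},Z_{21},Z_{22})\longmapsto\bigl(\gamma(Z_{11}),\ Z_{21}/\Delta,\ Z_{22}-cZ_{21}Z_{21}^T/\Delta\bigr).
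\]
This is the standard action of $\mathrm{SL}_2(\RR)\subset\mathrm{Sp}(2n,\RR)$, so $\Psi_\gamma$ is an automorphism of $\Omega$.

For a family $P(t,z)$ of quartics, define
\begin{equation}\label{pull}
(\gamma^*P)(t,z)=\gamma'(t)P(\gamma(t),z)-\frac c{ct+d}|z|^4.
\end{equation}
Let $\gamma\pp=\{(p_j,\gamma(\mu_j))\}$. The identity
\[
\frac{\gamma'(t)}{\gamma(\mu)-\gamma(t)}=\frac1{\mu-t}+\frac c{ct+d},\qquad\mu\in\RR\cup\{\infty\},
\]
gives $\gamma^*P_{\gamma\pp}=P_\pp$, which is equivalent to
\begin{equation}\label{equiv}
\Psi_\gamma\circ H_\pp=H_{\gamma\pp}\circ\psi_\gamma.
\end{equation}

\subsection{Isoparametric quartics}
Each part $p$ of a decomposition satisfies
\begin{equation}\label{eik}
|\nabla p|^2=\langle\nabla p,\nabla|z|^4\rangle=16|z|^2p.
\end{equation}
In particular, $P_\pp$ solves \eqref{HJ}. Let $\nabla_S$ be the gradient on the unit sphere. There, \eqref{eik} reads $|\nabla_Sp|^2=16p(1-p)$, so that $0\leqslant p\leqslant|z|^4$.

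The next lemma rests on the classical description of such functions along normal great circles; compare \cite{Mu}. It does not need circle invariance.

\begin{lem}\label{orth}
Let $p$ and $q$ be real homogeneous polynomials of degree four. Suppose that $p$ satisfies \eqref{eik}, that $q\geqslant0$, and that $q$ vanishes wherever $p=|z|^4$. Then $\langle\nabla p,\nabla q\rangle=0$.
\end{lem}
\begin{proof}
The cases $p=0$ and $p=|z|^4$ are trivial. Otherwise, the points with $0<p<1$ are dense in the unit sphere. Let $z$ be one of them.

Near $z$, the function $\vartheta=\frac12\arccos\sqrt p$ has a gradient of length one, so its gradient line through $z$ is an arc of a great circle. The plane of this circle contains $\nabla p(z)$. On the arc $p=\cos^22\vartheta$, so $p=(x^2-y^2)^2$ on the plane, in suitable orthonormal coordinates.

On this plane $q$ is nonnegative and vanishes on both axes. Hence it is a multiple of $x^2y^2$. The gradients of $x^2-y^2$ and $xy$ are orthogonal, so $\langle\nabla p,\nabla q\rangle=0$ at $z$.
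\end{proof}

The following known results are used only for Corollaries~\ref{iso} and~\ref{explicit}. Note that \eqref{eik} is equivalent to $|\nabla f|^2=16|z|^6$ for $f=|z|^4-2p$.
\begin{enumerate}[(I)]
\item (M\"unzner \cite{Mu}, Tkachev \cite[Theorem~1.3]{T}.) Let $f$ be a real homogeneous polynomial of degree four on $\RR^{2m}$ with $|\nabla f|^2=16|z|^6$. Then either $\pm f=|z|^4-2\langle Ez,z\rangle^2$ for a symmetric involution $E$, or $f$ is the Cartan--M\"unzner polynomial of an isoparametric family with four principal curvatures. Every such family has a Cartan--M\"unzner polynomial, unique up to sign, and consists of its regular level sets on the sphere.
\item (Cecil--Chi--Jensen \cite{CCJ}, Immervoll \cite{I}, Chi \cite{C}.) Apart from two homogeneous families, every family with four principal curvatures is of Ferus--Karcher--M\"unzner type \cite{FKM}. This means that $\pm f=|z|^4-2\sum_ae_a^2$ for a Clifford system with at least two members. The two exceptions have multiplicities $(2,2)$ in $\mathbb S^9$ and $(4,5)$ in $\mathbb S^{19}$. The latter consists of orbits of $\mathrm U(5)$ in $\Lambda^2\CC^5$.
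\item (Dom\'inguez-V\'azquez \cite[\S2]{DV}.) The family with multiplicities $(2,2)$ is not circle invariant for any complex structure.
\item (Hurwitz--Radon; see \cite{FKM}.) A Clifford system on $\RR^{2m}$ has at most $\rho(m)+1$ members. Here $\rho(m)=8r+2^s$ if $m$ is an odd multiple of $2^{4r+s}$ with $0\leqslant s\leqslant3$.
\end{enumerate}

\section{The mapping equation along a chain}\label{chain}
We use $z$ and $t=\Re w$ as coordinates on $\heis$. The Taylor expansion of a smooth CR function in $(z,\bar z)$ along $\Gamma$ has the form
\[
\sum_\alpha h_\alpha(t+i|z|^2)z^\alpha.
\]
Here the $h_\alpha$ are smooth, and $h_\alpha(t+i|z|^2)$ stands for $\sum_lh_\alpha^{(l)}(t)(i|z|^2)^l/l!$.

\begin{lem}\label{reduce}
Let $H=(f,\zeta,g)$ be as in Theorem~\ref{main}(b). There is a smooth family of quartics $P(t,\cdot)$, defined for $t$ near $0$, which solves \eqref{HJ} and such that $H$ has the Taylor expansion $(z,iP^\sharp(w,z),w)$ along $\Gamma$.
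\end{lem}
\begin{proof}
The mapping equation is
\[
\Im g=\sigma(f,\zeta)=|f|^2+\Re(\bar f^T\zeta\bar f)+|\zeta\bar f|^2+\cdots,
\]
where the omitted terms have order at least three in $(\zeta,\bar\zeta)$. We sort it by the degree in $\bar z$. By hypothesis, $\bar g-\bar w$, $\bar f-\bar z$ and $\bar\zeta$ contain only terms of degree at least two in $\bar z$.

The terms of degree zero give $\sum_{|\alpha|\geqslant2}g_\alpha(t)z^\alpha=0$. So $g=w$ to infinite order, and the left side is $|z|^2$. The terms of degree one give $\bar z^T\sum_\alpha f_\alpha(t)z^\alpha=\bar z^Tz$. So $f=z$ to infinite order.

Let $\zeta_{(k)}=\sum_{|\alpha|=k}\zeta_\alpha(t)z^\alpha$. The terms of degree two give
\[
\sum_{k\geqslant2}\bar z^T\zeta_{(k)}\bar z+z^T\overline{\zeta_{(2)}}z=0.
\]
Hence $\zeta_{(k)}=0$ for $k\geqslant3$, and $\bar z^T\zeta_{(2)}\bar z=iP(t,z)$ for a real quartic $P$. Thus $\zeta_{(2)}=iP^\sharp$.

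Finally, the part of bidegree $(3,3)$ of the mapping equation is $-|z|^2P_t+|P^\sharp\bar z|^2=0$. Since $P^\sharp\bar z=\frac12P_{\bar z}$ and $\nabla P=2P_{\bar z}$, this is \eqref{HJ}.
\end{proof}

\begin{prop}\label{solve}
Every smooth family of quartics that solves \eqref{HJ} on an interval equals $P_\pp$ for a unique decomposition $\pp$.
\end{prop}
\begin{proof}
Uniqueness is clear. For existence, we may assume that the interval contains $0$.

\emph{Step 1: Complex time and invariance.}
Choose a linear left inverse of multiplication by $|z|^2$. Applying it to \eqref{HJ} gives a quadratic ordinary differential equation in a finite dimensional space. So $P$ is analytic in $t$, and it continues along any path in the complex $t$-plane as long as it stays bounded. The continuation has complex coefficients and still satisfies \eqref{HJ}, with $\langle\cdot,\cdot\rangle$ extended bilinearly. On the unit sphere, the equation reads
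\begin{equation}\label{HJS}
P_t=P^2+\tfrac1{16}\langle\nabla_SP,\nabla_SP\rangle.
\end{equation}

Each $\gamma^*P$ is again a solution. Indeed, $\epsilon=c/(ct+d)$ satisfies $\epsilon'=-\epsilon^2$ and $\gamma''=-2\epsilon\gamma'$. So for $\gamma^*P$ both sides of \eqref{HJ} equal
\[
16|z|^2\bigl(\gamma'^2P_t-2\epsilon\gamma'P+\epsilon^2|z|^4\bigr),
\]
with $P$ and $P_t$ evaluated at $\gamma(t)$.

\emph{Step 2: $P$ extends to the upper half-plane, with $\Im P\geqslant0$.}
Write $P=u+iv$ on the unit sphere, and follow a ray $t=re^{i\alpha}$ with $0<\alpha<\pi$. At a minimum point of $v$, equation \eqref{HJS} gives
\[
v_r=\bigl(u^2-v^2+\tfrac1{16}|\nabla_Su|^2\bigr)\sin\alpha+2uv\cos\alpha\geqslant-C|v|,
\]
where $C$ is locally bounded in $r$. Since $v=0$ at $r=0$, Gronwall's inequality shows that $v\geqslant0$ as long as the solution exists on the ray.

Now take $\alpha=\pi/2$. At an extremum of $u$ we have $u_r=-2uv$. Hence $\max|u|$ does not increase. As $u$ lies in a finite dimensional space, $|\nabla_Su|$ is bounded too. Therefore $v_r\leqslant u^2+\frac1{16}|\nabla_Su|^2$ is bounded above. So $P$ continues along the whole positive imaginary axis.

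Apply this to $\gamma^*P$ for $\gamma(t)=t/(ct+1)$, $c\in\RR$. We find that $P$ continues along each arc $r\mapsto ir/(icr+1)$, $r>0$. These arcs start at $0$, depend continuously on $c$, and cover the upper half-plane exactly once. They define a holomorphic extension of $P$ to the half-plane. By the inequality along rays, $\Im P\geqslant0$ everywhere on it.

\emph{Step 3: An upper bound.}
Let $|z|=1$ and $y=\Im t>0$. If $\gamma(i)=t$, then $(c^2+d^2)y=1$, and \eqref{pull} gives
\[
(\gamma^*P)(i,z)=\frac i2+\gamma'(i)\Bigl(P(t,z)-\frac i{2y}\Bigr).
\]
The left side has nonnegative imaginary part by Step 2. As $\gamma$ varies, $\gamma'(i)$ takes every value of modulus $y$. It follows that $|P-i/(2y)|\leqslant1/(2y)$. In particular,
\begin{equation}\label{bound}
|P(t,z)|\leqslant1/\Im t\qquad(|z|=1).
\end{equation}

\emph{Step 4: Removing a pole.}
Suppose that $P\not\equiv0$, so that $P(0,\cdot)\ne0$. Let $z_0$ be a point of the unit sphere where $|P(0,\cdot)|$ is maximal. Differentiating \eqref{HJS} gives a homogeneous linear differential equation for $\nabla_SP(t,z_0)$, which therefore vanishes for all $t$. Then \eqref{HJS} yields $P(t,z_0)=1/(\mu-t)$ for some real $\mu\ne0$.

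For each $z$, the function $P(\cdot,z)$ is a Pick function. Let $p(z)$ be the mass at $\mu$ of the measure in its Nevanlinna representation \cite[Chapter~II]{D}. Along $t=\mu+iy$, $y\downarrow0$, we have
\[
(\mu-t)P\to p,\qquad(\mu-t)^2P_t\to p.
\]
Thus $p$ is a quartic with $p(z_0)=1$, and \eqref{HJ} shows that $p$ satisfies \eqref{eik}. Moreover, $P_1=P-p/(\mu-t)$ still has nonnegative imaginary part, and it has no mass at $\mu$.

If $|z|=1$ and $p(z)=1$, then \eqref{bound} gives $\Im P_1(\mu+iy,z)\leqslant0$. By the minimum principle, $\Im P_1(t,z)=0$ for all $t$. So Lemma~\ref{orth} applies to $p$ and $q=\Im P_1(t,\cdot)$. It shows that $\langle\nabla p,\nabla P_1\rangle$, a holomorphic function of $t$, is real and hence constant. By \eqref{bound} it tends to zero as $t\to i\infty$. Thus
\[
\langle\nabla p,\nabla P_1\rangle=0,
\]
and consequently $P_1$ is again a solution of \eqref{HJ}.

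\emph{Step 5: Iteration.}
Repeating Step 4, we obtain solutions
\[
P_k=P-\sum_{j=1}^k\frac{p_j}{\mu_j-t}
\]
with distinct $\mu_j$. Suppose that $\langle\nabla p_j,\nabla P_k\rangle=0$ for $j\leqslant k$. As $p_{k+1}$ is a limit of multiples of $P_k$, we get $\langle\nabla p_j,\nabla p_{k+1}\rangle=0$, and so the same relations hold for $P_{k+1}$.

Nonzero quartics with pairwise orthogonal gradients are linearly independent. So the process ends with $P_k=0$. Put $p_0=|z|^4-\sum_{j=1}^kp_j$. By \eqref{eik}, $\langle\nabla p_0,\nabla p_j\rangle=0$ for $j\geqslant1$. Adding the pair $(p_0,\infty)$ when $p_0\ne0$ gives the required decomposition.
\end{proof}

\section{Proofs of Theorem~\ref{main} and its corollaries}\label{proofs}
\subsection{The maps $H_\pp$ are proper}
Throughout this subsection, $P=P_\pp$ and $\zeta=iP^\sharp(w,z)$.

\begin{lem}\label{char}
Put
\[
\lambda=1-16\theta^2P_t,\qquad t^*=t-8\theta\bigl(|z|^2+4\theta P\bigr)/\lambda.
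\]
Then, as rational functions of $(t,z,\bar z,\theta)$,
\begin{equation}\label{grad}
(\nabla P)(t^*,z+\theta\nabla P)=\lambda\bigl(\nabla P+16\theta P_t\,z\bigr).
\end{equation}
Here $P$ and its derivatives are evaluated at $(t,z)$ when no argument is shown.
\end{lem}
\begin{proof}
It suffices to take $t$ real and $\theta$ real and small. Consider the characteristic flow
\[
z'=\nabla P,\qquad t'=-8|z|^2,
\]
with parameter $\tau$. Differentiating \eqref{HJ} in $t$ and in $z$ gives $(P_t)'=0$ and $(\nabla P)'=16P_tz$ along the flow. So $z''=\kappa z$ for the constant $\kappa=16P_t$.

Introduce $\theta$ by $d\theta/d\tau=1-\kappa\theta^2=\lambda$ and $\theta(0)=0$. In terms of the initial data,
\[
z(\tau)=\lambda^{-1/2}(z+\theta\nabla P),\qquad z'(\tau)=\lambda^{-1/2}(\nabla P+\kappa\theta z).
\]
By Euler's identity and \eqref{HJ},
\[
|z+\theta\nabla P|^2=|z|^2+8\theta P+\kappa\theta^2|z|^2.
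\]
This gives $dt^*/d\theta=-8|z(\tau)|^2/\lambda$, so $t(\tau)=t^*$. Now \eqref{grad} follows from $z'(\tau)=\nabla P(t(\tau),z(\tau))$, since $\nabla P$ is homogeneous of degree three in $z$.
\end{proof}

\begin{lem}\label{mapeq}
We have $\sigma(z,\zeta)=|z|^2$ at every point of $\heis$ where $\zeta$ is defined and $I-\zeta\bar\zeta$ is invertible.
\end{lem}
\begin{proof}
The identity is rational. So it suffices to prove it near a point $(0,t_0)\in\Gamma$ which is not a pole.

Replace $(t,z,\bar z)$ by independent complex variables $(w,z,\eta)$, and write $P=P(w,z,\eta)$. Equation \eqref{HJ} becomes $P_z^TP_\eta=4(z^T\eta)P_w$. Take $\theta=i/4$ in Lemma~\ref{char}, so that $\lambda=1+P_w$, and put
\[
\xi=z+\tfrac i2P_\eta,\qquad\chi=\bigl(\eta+\tfrac i2P_z\bigr)/\lambda.
\]
Then $\lambda z^T\chi=z^T\eta+iP$, and hence $t^*=w-2iz^T\chi$.

The conjugate component of \eqref{grad} reads $P_z(t^*,\xi,\lambda\chi)=\lambda(P_z+2iP_w\eta)$. Since $P$ is quadratic in its last argument, this gives
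\begin{equation}\label{eta}
\chi-\tfrac i2P_z(t^*,\xi,\chi)=\eta.
\end{equation}
Moreover, $\lambda\xi^T\chi=z^T\eta+2iP-(z^T\eta)P_w$, and therefore
\begin{equation}\label{value}
\xi^T\chi+\eta^Tz=2z^T\chi.
\end{equation}

Let $(z,w)\in\heis$ be close to $(0,t_0)$. By the implicit function theorem, we can choose $\eta$ so that $\chi=\bar z$. Then $t^*=\bar w$. The definition of $\xi$ and \eqref{eta} become
\[
\xi=z+\zeta\eta,\qquad\eta=\bar z+\bar\zeta\xi.
\]
This linear system has a unique solution, and $(\bar\eta,\bar\xi)$ also solves it. So $\eta=\bar\xi$, and $\xi$ solves \eqref{xi}. Now \eqref{value} says that $\sigma=|z|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
By Lemma~\ref{mapeq},
\[
\Im w-\sigma(z,\zeta(z,w))=Q\cdot(\Im w-|z|^2)
\]
for a real rational function $Q$. On $\Gamma$, away from the poles, $\zeta=0$ and $Q=1$. Hence the set of points of $\heis$ where $z\ne0$, $\det(I-\zeta\bar\zeta)\ne0$ and $Q\ne0$ is open and dense.

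At such a point, take the complex Hessian of the last identity on $T^{(1,0)}\heis$. By \eqref{levi},
\[
\bar Y^T(I-\zeta\bar\zeta)^{-1}Y=Q\,|dz|^2.
\]
The linear map $dz\mapsto Y$ of $\CC^m$ is thus injective, hence bijective. So $I-\zeta\bar\zeta$ is definite. On the other hand, $\Re(\bar z^T\xi)=|z|^2$ and \eqref{xi} give
\[
|\zeta\bar\xi|^2=|\xi-z|^2=|\xi|^2-|z|^2<|\xi|^2.
\]
So $I-\zeta\bar\zeta$ is positive definite, and the point is mapped into $\lc$.

By \eqref{max} and continuity, at all points of $\heis$ with $z\ne0$ we now have
\begin{equation}\label{ineq}
\|\zeta\|\leqslant1,\qquad\Re(\bar x^T\zeta\bar x)\leqslant|x-z|^2\quad\text{for all }x\in\CC^m.
\end{equation}
For fixed $z\ne0$, the matrix $\zeta$ is holomorphic on the closed half-plane $\Im w\geqslant|z|^2$ and tends to zero at infinity. By the maximum principle, \eqref{ineq} holds on $\UU$, with $\|\zeta\|<1$ there. Hence $\sigma\leqslant|z|^2<\Im w$ on $\UU$. For $z=0$ this is trivial. So $H_\pp(\UU)\subset\Omega$.

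It remains to check properness. Points of $\heis$ other than the poles are mapped into $\partial\Omega$, by density. As $(z,w)$ tends to a pole $(0,\mu_j)$, we have $0<\Im w-\sigma\leqslant\Im w\to0$. Finally, $H_\pp(z,w)\to\infty$ as $(z,w)\to\infty$.
\end{proof}

\subsection{Maps tangent to $\ell$}
\begin{proof}[Proof of Theorem~\ref{main}(b)]
By Lemma~\ref{reduce} and Proposition~\ref{solve}, there is a unique $\pp$ such that $H-H_\pp$ vanishes to infinite order along $\Gamma$ near $0$.

By Lewy's extension theorem \cite{BER}, this difference extends holomorphically to $\UU$ near $0$, smoothly up to the boundary. Each of its $z$-derivatives, restricted to $\{z=0\}$, is holomorphic in a half-disc and vanishes on a real segment. So all these derivatives vanish on $\{z=0\}$, and $H=H_\pp$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ball}]
Properness follows from \eqref{cayley}. Conversely, let $F$ be as in the statement. Then $\Theta^{-1}\circ F\circ\mathcal C$ is smooth near some point of $\Gamma$. There it sends $\heis$ into $\lc$ and is tangent to $\ell$. After a real translation, Theorem~\ref{main}(b) applies, and $F=F_\pp$.

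The map $F_\pp$ is holomorphic at every boundary point other than the $(0,u_j)$. Its lower right block vanishes on $\{z=0\}$. Choose a unit vector $z_0$ with $p_j(z_0)\ne0$. Along the curve $(\sqrt\varepsilon\,z_0,(1-\varepsilon)u_j)$ in $\BB^n$, this block tends to $-p_j^\sharp(z_0)/(2u_j)\ne0$ as $\varepsilon\downarrow0$. So $F_\pp$ has no limit at $(0,u_j)$.
\end{proof}

\subsection{Equivalence}
\begin{proof}[Proof of Theorem~\ref{main}(c)]
The condition is sufficient by \eqref{equiv} and the identity $(p\circ U^{-1})^\sharp(Uz)=Up^\sharp(z)U^T$.

Conversely, suppose that $\Psi\circ F_\pp=F_{\pp'}\circ\psi$ for automorphisms $\Psi$ and $\psi$. They extend to homeomorphisms of the closed domains, so $\psi$ maps the singular set of $F_\pp$ onto that of $F_{\pp'}$. If these sets have one point, the only part of each decomposition is $|z|^4$, and we are done.

Otherwise $\psi$ preserves the disc $\{z=0\}$, and so it is given by some $U$ and $\gamma$. By the first part of the proof, we may change $\pp$ accordingly and assume that $\psi$ is the identity. Then $\Psi(0)=0$, so $\Psi(Z)=VZV^T$ for a unitary matrix $V$. By \eqref{Fp}, the two maps have the same differential at $0$. Hence $\Psi$ fixes every matrix whose lower right block is zero, which forces $V=\pm I$. Thus $F_\pp=F_{\pp'}$. Comparing poles and residues gives $\pp=\pp'$.
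\end{proof}

\subsection{Proofs of Corollaries~\ref{iso} and~\ref{explicit}}
\begin{proof}[Proof of Corollary~\ref{iso}]
Two quartics $p$ and $|z|^4-p$ have orthogonal gradients exactly when \eqref{eik} holds. The group $\mathrm{SL}_2(\RR)$ is transitive on ordered pairs of distinct points of $\RR\cup\{\infty\}$. By Theorem~\ref{main}(c), the classes in question therefore correspond to the nonconstant circle invariant functions $f=1-2p$ on the sphere with $|\nabla_Sf|^2=16(1-f^2)$ and $p$ a quartic, taken up to sign and $\mathrm U(m)$.

Now apply (I). In its first alternative, circle invariance of $\langle Ez,z\rangle^2$ makes $E$ complex linear. The level sets of $\langle Ez,z\rangle$ are then products of two odd dimensional spheres. These are exactly the circle invariant families with two principal curvatures. The second alternative gives those with four. In both cases, the family and $\pm f$ determine each other.

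For the last assertion, let $(E_a)$ be a Clifford system with at least two members. Then $J=E_1E_2$ is an orthogonal complex structure. The maps $e^{\theta J}$ rotate $(e_1,e_2)$ and fix the other $e_a$. So every family of Ferus--Karcher--M\"unzner type is circle invariant for $J$. The family with multiplicities $(4,5)$ is invariant under the centre of $\mathrm U(5)$. We conclude by (II) and (III).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{explicit}]
(a) Call $\sum_ae_a^2$ a \emph{Clifford sum} of length $\kappa$ if it comes from a Clifford system with $\kappa$ members. We may assume that there are at least two parts. Since $m\ne10$, (I)--(III) show that for each part $p$, either $p$ or $|z|^4-p$ is a Clifford sum.

We claim that at most one part fails to be a Clifford sum. Suppose that $p$ and $p'$ both fail. Then $|z|^4-p$ and $|z|^4-p'$ are Clifford sums, say of lengths $\kappa$ and $\kappa'$.

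If $\kappa=1$, then $0\leqslant p'\leqslant e_1^2$, where $e_1$ is an indefinite nondegenerate quadratic form. So $e_1^2$ divides $p'$, and \eqref{eik} gives $p'=e_1^2$. This is a contradiction. Hence $\kappa\geqslant2$, and likewise $\kappa'\geqslant2$.

The matrices of both systems are then trace free, so each $e_a^2$ has mean $1/(m+1)$ on the unit sphere. We have $p+p'\leqslant|z|^4$, and equality cannot hold identically, because $p'$ is not a Clifford sum. Taking means and using (IV), we get
\[
m+1<\kappa+\kappa'\leqslant2\rho(m)+2.
\]
This forces $m\in\{1,2,4,8,16\}$, which is excluded. The claim follows.

Write $p_j=\sum_{a\in A_j}e_a^2$ for all parts but one. If $a$ and $b$ belong to different sets $A_j$, then $e_a^2+e_b^2\leqslant|z|^4$. As $e_a^2$ satisfies \eqref{eik}, Lemma~\ref{orth} gives
\[
0=\langle\nabla e_a^2,\nabla e_b^2\rangle=16e_ae_b\langle E_az,E_bz\rangle.
\]
So $E_a$ and $E_b$ anticommute, and all the $E_a$ together form one Clifford system. The converse follows from $\langle\nabla e_a^2,\nabla e_b^2\rangle=16\delta_{ab}|z|^2e_a^2$.

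(b) Now $m\geqslant3$ is odd, so the Clifford system has at most two members. The empty system gives Mok's embedding. If $e_a^2$ is circle invariant, then $E_a$ is complex linear. A system with one member therefore gives
\[
p_1=\bigl(|z_1|^2+\dots+|z_l|^2-|z_{l+1}|^2-\dots-|z_m|^2\bigr)^2,\qquad1\leqslant l\leqslant(m-1)/2.
\]

Two complex linear involutions of $\CC^m$ cannot anticommute, as $m$ is odd. So a system with two members gives a single part $p_1=|q|^2$, where $q=e_1+ie_2$, and $q$ itself is not circle invariant. By unique factorization, $q(e^{i\theta}z)=e^{\pm2i\theta}q(z)$. After possibly conjugating $q$, we have $q=z^TSz$ with $S$ symmetric. The relation $E_1^2=I$ makes $S$ unitary. By Takagi's factorization, $p_1=|z^Tz|^2$ in suitable unitary coordinates.

These $1+(m-1)/2+1=n/2+1$ maps are pairwise inequivalent by Corollaries~\ref{ball} and~\ref{iso}.
\end{proof}

\section{Examples}\label{examples}
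\begin{example}
For $p=|z^Tz|^2$ we have $p^\sharp=(z^Tz)I$. So for $n\geqslant3$ we obtain the proper map with two singular points
\[
\begin{pmatrix}w&z^T/\sqrt2\\[3pt]z/\sqrt2&\dfrac{(z^Tz)I}{2(w-1)}+\dfrac{zz^T-(z^Tz)I}{2(w+1)}\end{pmatrix}.
\]
It belongs to Cartan's isoparametric family with multiplicities $(1,m-2)$ when $m\geqslant3$. The family with multiplicities $(4,5)$ gives a map from $\BB^{11}$ into $D^{\mathrm{III}}_{11}$ that is equivariant for $\mathrm U(5)$.
\end{example}

\begin{example}\label{moduli}
Let $m\geqslant4$ be an odd multiple of $2^\nu$, $\nu\geqslant1$. Tensor products of Pauli matrices give $2\nu+1$ anticommuting Hermitian involutions $E_a$ of $\CC^m$. Here $(e_a^2)^\sharp=(E_az)(E_az)^T$. For distinct real numbers $\mu_a$, the map
\[
(z,w)\longmapsto\Bigl(z,\ i\sum_a\frac{(E_az)(E_az)^T}{\mu_a-w},\ w\Bigr)
\]
is therefore proper from $\UU$ to $\Omega$.

The mean of $\sum_ae_a^2$ on the unit sphere is $(2\nu+1)/(m+1)$. So for $m>4$ the part at infinity is nonzero, and there are $2\nu+2$ singular points. By Theorem~\ref{main}(c), their cross ratios give $2\nu-1$ moduli. For $m=4$ there are five singular points and two moduli.
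\end{example}

\begin{proof}[Proof of Theorem~\ref{continuum}]
Let $m\geqslant2$ and $E=\operatorname{diag}(1,\dots,1,-1)$. For $x\in\RR^2$ put $h=(x_1I+ix_2E)z$, so that $|h|^2=|x|^2|z|^2$. Consider the complex quadratic form
\[
B_{z,w}(x,y)=-iw|x|^2+(h+\sqrt2y)^T(h+\sqrt2y)-y^Ty,\qquad(x,y)\in\RR^2\times\RR^m.
\]
Its coefficients are polynomials in $(z,w)$, and
\begin{equation}\label{square}
\Re B_{z,w}(x,y)=(\Im w-|z|^2)|x|^2+|y+\sqrt2\Re h|^2.
\end{equation}

Let $e=(\alpha,0,\dots,0,\beta)^T$ be a real unit vector with $\alpha\geqslant\beta>0$. Let $G_\alpha(z,w)$ be the matrix of the restriction of $B_{z,w}$ to the $n$-dimensional space $\{y\perp e\}$. By \eqref{square}, $G_\alpha$ maps $\UU$ into $\mathcal T_n$.

On $\heis$, the kernel of $\Re G_\alpha$ is parametrized by those $x$ for which
\[
0=e^T\Re h=x_1\Re\omega-x_2\Im\omega,\qquad\omega=\alpha z_1+\beta\bar z_m.
\]
So $\Re G_\alpha$ has corank two on $\Sigma_\alpha=\heis\cap\{\omega=0\}$, and corank one elsewhere on $\heis$. The entries of $G_\alpha$ include multiples of the components of $z$ and of $Ez$ orthogonal to $e$. These determine $z$ linearly, since $Ee$ is not parallel to $e$. The coefficient of $x_1^2$ is $-iw+z^Tz$. Hence $G_\alpha\to\infty$ as $(z,w)\to\infty$, and $G_\alpha$ is proper. Cayley transforms turn it into a rational proper map $\BB^n\to\sg$.

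The corank of a boundary point is invariant under automorphisms of the target. So an equivalence between $G_\alpha$ and $G_{\alpha'}$ gives a CR automorphism of the sphere that carries $\Sigma_\alpha$ onto $\Sigma_{\alpha'}$, apart from finitely many points. Its differential is conformally unitary on the complex tangent spaces, with respect to the Levi form.

Identify these spaces with $\CC^m$ by $dz$. The vectors in them tangent to $\Sigma_\alpha$ form the real subspace $\{\omega=0\}$. Its orthogonal complement has the orthonormal basis $e,\ iEe$. The number
\[
|\langle ie,iEe\rangle|=\alpha^2-\beta^2
\]
is a unitary invariant of this real plane. Hence $\alpha=\alpha'$, which proves the first assertion. The finiteness for $n=2$ is the theorem of Reiter and Son \cite{RS1}.
\end{proof}

\end{document}
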